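\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Determination of nonlinear terms by one experiment]{Determination of nonlinear terms in diffusion equations by one heating experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determination of the coefficients of the equation $b(u)\p_tu-\dv(a(u)\nabla u)=f(u)$ from the flux produced by one Dirichlet input, the body being initially at rest. In every dimension, and for every nonnegative input which is not flat at $t=0$, the flux determines the conductivity $a$ on the whole range of the input. It determines the reaction term $f$ of the semilinear equation as long as the reaction does not outrun the input. We need no monotonicity, no smallness and no bound on the number of crossings of two coefficients. Away from the initial temperature we obtain Lipschitz stability. We also prove that uniform heating determines the conductivity and the heat capacity together, among smooth coefficients which are analytic near the initial temperature, if and only if the body is not a ball.
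\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\Omega\subset\R^n$, $n\geq1$, be a bounded connected open set with smooth boundary and outward unit normal $\nu$. For $T>0$ put $Q=(0,T]\times\Omega$ and $\Sigma=(0,T]\times\p\Omega$. A \emph{law} is a triple $(a,b,f)$ of functions in $C^\infty(\R)$ with $a>0$, $b>0$ and $f(0)=0$. An \emph{input} is a function $\varphi\in C^\infty([0,T]\times\p\Omega)$ with $\varphi\geq0$ and $\varphi(0,\cdot)=0$. We consider the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&b(u)\p_tu-\dv(a(u)\nabla u)=f(u)&&\text{in }Q,\\
&u=\varphi&&\text{on }\Sigma,\\
&u(0,\cdot)=0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Solutions are taken in $C(\overline Q)\cap C^\infty((0,T]\times\overline\Omega)$. If $A$ and $B$ are the primitives of $a$ and $b$ vanishing at $0$, the equation reads $\p_tB(u)-\Delta A(u)=f(u)$, and the heat flux is
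$$\Phi=\p_\nu A(u)|_\Sigma .$$
The inverse problem is to determine one or two members of the law from the flux of a single fixed input. When two laws are compared, the associated objects carry an index $j=1,2$, and both solutions are supposed to exist on $[0,T]$.

\subsection{Obstructions to uniqueness}\label{obs}
The flux does not depend on the law outside the range of $u$, so this range is the most that one can reach.

A second obstruction concerns the pair $(a,b)$. Let $\Omega$ be a ball, $f=0$ and $\varphi=h(t)$ with $h'>0$ on $(0,T]$. Fix $(a_2,b_2)$ and $0<\delta<h(T)$. After a change of $a_2$ outside $[0,h(T)]$, we may suppose that $A_2(\R)=\R$. The radial function $v_2=A_2(u_2)$ solves $\p_t\beta_2(v_2)=\Delta v_2$, where $\beta_2=B_2\circ A_2^{-1}$. Let $\beta_1-\beta_2$ be a small nonzero function with compact support in $(A_2(\delta),A_2(h(T)))$. Put $v_1=v_2$ for $t\leq h^{-1}(\delta)$, and continue $v_1$ as the solution of
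$$\p_t\beta_1(v_1)=\Delta v_1,\qquad \p_\nu v_1=\Phi_2 .$$
Then $v_1=v_2$ for a little longer. By continuous dependence, $v_1$ exists up to time $T$, is smooth and radial, and its boundary value $H(t)$ satisfies $H'>0$. Choose an increasing diffeomorphism $A_1$ of $\R$ which equals $A_2$ on $(-\infty,\delta]$ and $H\circ h^{-1}$ on $[\delta,h(T)]$. Put $B_1=\beta_1\circ A_1$. Then $u_1=A_1^{-1}(v_1)$ solves \eqref{eq} for the pair $(a_1,b_1)$, and $\Phi_1=\Phi_2$. The two pairs agree on $(-\infty,\delta]$. They do not agree on $[0,h(T)]$, because $\beta_1\neq\beta_2$.

\subsection{Motivations}
In heat conduction, $a$ is the conductivity and $b$ the volumetric heat capacity. Both vary with the temperature, and they are commonly measured by heating a sample once while recording the surface temperature and the flux. The same equation describes diffusion with a concentration-dependent diffusivity, and $f$ is then a reaction rate. An experiment may alter or destroy the sample, so it matters what a single one determines.

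\subsection{Known results}
For the stationary equation, Cannon \cite{Ca} recovered $a$ by the Kirchhoff transform, which makes the problem linear. No such reduction exists for \eqref{eq}. If the input may be varied, much more general nonlinearities can be determined \cite{Is,KU}. See also \cite{EPS1,EPS2}, where conductivities are identified from specially designed experiments.

For a single experiment we know of three approaches. The first rests on maximum principles and integral identities \cite{CD,Du1,DR,Mu1}, and it has been applied to two coefficients in one space variable \cite{Du2,Mu2}. It separates two coefficients whose difference keeps a sign on the first interval where they differ. It therefore gives uniqueness in classes such as the piecewise analytic one, but it does not separate smooth coefficients whose graphs cross infinitely often. The second is the fixed point method of Pilant and Rundell \cite{PR}, developed further in \cite{KR}. It works with monotone data, under hypotheses which make the iteration contract. Monotonicity and smallness are also assumed in the recent work \cite{CLL}. The third uses Carleman estimates. For solutions with a monotonicity property, Klibanov \cite{Kl} proved global uniqueness of a nonlinear source. In one dimension, Egger, Engl and Klibanov \cite{EEK} obtained uniqueness and H\"older stability for $f$, assumed known on the range of the initial state. We also refer to \cite{COY} for the stability of a semilinear term.

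As far as we know, two questions have remained open. Does a general input determine a smooth conductivity, or a smooth reaction term, in any dimension? Does one experiment determine two smooth coefficients at once?

\subsection{Preliminary properties}
The running maximum of the input,
$$M(t)=\max\{\varphi(t',x):\ 0\leq t'\leq t,\ x\in\p\Omega\},$$
is Lipschitz and nondecreasing. We call $(t,x)\in\Sigma$ a \emph{record} if $\varphi(t,x)=M(t)>0$. At a record the tangential gradient of $\varphi$ vanishes.

For $0<s\leq M(T)$, let $t_s$ be the first time at which $M=s$. We fix a set $\Gamma\subset\p\Omega$ which contains, for each such $s$, a point $x_s$ with $\varphi(t_s,x_s)=s$. The choice $\Gamma=\p\Omega$ is always allowed. If $\varphi=h(t)\chi(x)$ with $h,\chi\geq0$, then $\Gamma$ can be a single maximum point of $\chi$.

We shall use two conditions. The first says that the input is not flat at $t=0$:
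\begin{equation}\label{N}
\p_t^k\varphi(0,\cdot)\not\equiv0\quad\text{for some }k\geq1 .
\end{equation}
The letter $k$ will denote the least such integer. The second says that the reaction does not outrun the input:
\begin{equation}\label{R}
f(M(t))\leq b(M(t))M'(t)\quad\text{for a.e. }t\in(0,T).
\end{equation}
Condition \eqref{R} holds for every input if $f\leq0$ on $[0,M(T)]$. For an arbitrary law it holds for the ramp $\varphi=t\chi(x)/T$ once $T$ is small.

Under \eqref{R}, problem \eqref{eq} has a solution on $[0,T]$; see \cite[Chapter V]{LSU}. We use freely the classical comparison principle for the equation in \eqref{eq} on open subsets of $\Omega$. It follows from the $L^1$ estimate for $(B(u)-B(\tilde u))_+$, and it implies uniqueness for the direct problem.

\begin{lem}\label{range}
Under \eqref{R} we have $0\leq u\leq M(t)$. If $M(t)>0$, then $u(t,\cdot)<M(t)$ in $\Omega$. At every record, $\p_\nu u>0$.
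\end{lem}

\begin{proof}
Since $f(0)=0$, we have $u\geq0$. Changing the law outside a large interval, we may suppose that $f/b$ is globally Lipschitz. Fix $t_1$ and solve $b(\overline M)\overline M'=f(\overline M)$ backwards from $\overline M(t_1)=M(t_1)$. By \eqref{R}, $\overline M\geq M$ on $[0,t_1]$. Hence $z=A(\overline M)-A(u)\geq0$ on this interval. If $M(t_1)>0$, then $\overline M(0)>0$, so $z\not\equiv0$. For $t>0$, the function $z$ solves a linear homogeneous parabolic equation with smooth coefficients. The strong maximum principle and Hopf's lemma at time $t_1$ conclude the proof.
\end{proof}

\subsection{Main results}
For the determination of one coefficient we consider two cases:
\begin{itemize}
\item[(C)] $b_1=b_2$ and $f_1=f_2=0$, the conductivity being unknown;
\item[(S)] $a_1=a_2=b_1=b_2=1$ and the second law satisfies \eqref{R}, the reaction term being unknown.
\end{itemize}

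\begin{thm}\label{t1}
Assume \eqref{N} and $\Phi_1=\Phi_2$ on $(0,T]\times\Gamma$. In case \emph{(C)} we have $a_1=a_2$ on $[0,M(T)]$. In case \emph{(S)} we have $f_1=f_2$ on $[0,M(T)]$.
\end{thm}

By Lemma \ref{range}, the interval $[0,M(T)]$ is the whole range of the solution.

\begin{thm}\label{t2}
Let $0<\delta<M(T)$ and $\Sigma_\delta=[t_\delta,T]\times\Gamma$. In case \emph{(C)},
$$\max_{[0,M(T)]}|A_1-A_2|\leq C\Big(\max_{[0,\delta]}|A_1-A_2|+\sup_{\Sigma_\delta}|\Phi_1-\Phi_2|\Big).$$
In case \emph{(S)}, if $\inf_{s\geq\delta}\p_t\varphi(t_s,x_s)>0$, then
$$\max_{[0,M(T)]}|f_1-f_2|\leq C\Big(\max_{[0,\delta]}|f_1-f_2|+\sup_{\Sigma_\delta}|\p_t(\Phi_1-\Phi_2)|\Big).$$
The constant $C$ depends on the first law only through bounds for $u_1$, $1/a_1$ and finitely many derivatives of its coefficients.
\end{thm}

The next result concerns two coefficients and uniform heating.

\begin{thm}\label{t3}
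Let $n\geq2$ and suppose that $\Omega$ is not a ball. Let $\varphi=h(t)$ with $h'>0$ on $(0,T]$, and let the second law satisfy \eqref{R}. Assume that $b_1=b_2$ or $f_1=f_2$, and that the two laws agree on $[0,\delta]$ for some $\delta>0$. If $\Phi_1=\Phi_2$ on $\Sigma$, then the two laws agree on $[0,h(T)]$.
\end{thm}

For the conductivity and the heat capacity, prior knowledge near $0$ can be replaced by local regularity. This gives a dichotomy.

\begin{cor}\label{c1}
Let $n\geq2$ and $f=0$, and let $\varphi=h(t)$ satisfy \eqref{N} and $h'>0$ on $(0,T]$. Among smooth positive pairs $(a,b)$ which are real-analytic in some neighborhood of $0$, the flux on $\Sigma$ determines $(a,b)$ on $[0,h(T)]$ if and only if $\Omega$ is not a ball.
\end{cor}

\subsection{Comments on the results}
Our starting point is an idea of Kian and Yamamoto \cite{KY}; see also \cite{CJKZ}. They recover a source which is independent of one space direction. They differentiate the equation in that direction and take a trace on the measured face, which leads to a Volterra equation of the second kind.

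Here no direction is given, but the solution supplies one. An unknown term $\gamma(u)$ is annihilated by the vector field
$$X=\p_t-\frac{\p_tu}{|\nabla u|^2}\,\nabla u\cdot\nabla,$$
which is tangent to the level sets of $u$. By Hopf's lemma, this field is defined near every record. The function $y$ in the proof of Proposition \ref{volt} is $XU$, where $U$ measures the difference of two solutions and $\nabla U$ has been replaced by its leading term. Its boundary trace returns the unknown, up to a Volterra remainder.

Some other ingredients have a history. The evaluation of the equation on the measured boundary appears in \cite{PR}, and the use of the solution as a coordinate in \cite{Kl}. The treatment of differences which vanish to finite order is a variant of the sign argument of \cite{Du1,Mu1}. Lemma \ref{planes} is Serrin's method of moving planes \cite{Se}, adapted to parabolic equations in \cite{AG}. The ball is also the exceptional domain in the elliptic problem of \cite{BV}.

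Three restrictions remain. Theorem \ref{t1} does not cover inputs which are flat at $t=0$. We do not recover $f$ at temperatures which are reached only inside the body. Finally, we do not know whether analyticity near $0$ can be dropped in Corollary \ref{c1}.

\subsection{Outline}
Theorems \ref{t1} and \ref{t2} are proved in Section 2. Theorem \ref{t3} and Corollary \ref{c1} are proved in Section 3. The Appendix contains two local estimates and the moving plane argument.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We fix a function $d\in C^\infty(\overline\Omega)$ which is positive in $\Omega$ and equals the distance to $\p\Omega$ near the boundary. Given a base point $(t_*,x_*)\in\Sigma$, we write
$$Q_r=(t_*-r^2,t_*]\times(\Omega\cap B(x_*,r)),\qquad S_r=(t_*-r^2,t_*]\times(\p\Omega\cap B(x_*,r)),$$
$$\omega(t,x)=|x-x_*|^2+t_*-t,\qquad [y]_r=\Big(r^{-n-2}\int_{Q_r}|y|^{1/3}\Big)^3 .$$
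Note that $[y_1+y_2]_r\leq4([y_1]_r+[y_2]_r)$ and $[y]_r\leq C\sup_{Q_r}|y|$. If the base point is a record, then
\begin{equation}\label{quad}
|\varphi-\varphi(t_*,x_*)|\leq C\omega\quad\text{on }S_r .
\end{equation}

\subsection{The equation for the difference}
Consider any two laws. From now on $u=u_2$, and subscripts $t$ and $\xi$ denote derivatives. With $u_\vartheta=u+\vartheta(u_1-u)$, put
$$c=\frac{\int_0^1b_1(u_\vartheta)\,d\vartheta}{\int_0^1a_1(u_\vartheta)\,d\vartheta},\qquad q=\frac{\int_0^1f_1'(u_\vartheta)\,d\vartheta}{\int_0^1a_1(u_\vartheta)\,d\vartheta},\qquad L=c\,\p_t-\Delta .$$
Let $G=A_1-A_2$ and $w=A_1(u_1)-A_2(u)$. Since $w-G(u)=A_1(u_1)-A_1(u)$, we have
$$B_1(u_1)-B_1(u)=c\,(w-G(u)),\qquad f_1(u_1)-f_1(u)=q\,(w-G(u)).$$
Subtracting the two equations gives
\begin{equation}\label{w}
Lw=c\,u_tG'(u)+(f_1-f_2)(u)-u_t(b_1-b_2)(u)+(q-c_t)(w-G(u)).
\end{equation}
On $\Sigma$ we have $w=G(\varphi)$ and $\p_\nu w=\Phi_1-\Phi_2$.

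If $f_1=f_2=0$, let $U=\int_0^tw\,dt'$. Then $\Delta U=B_1(u_1)-B_2(u)$, and $U=\int_0^tG(\varphi)\,dt'$ on $\Sigma$. By elliptic regularity, $U$ is smooth for $t>0$ and tends to $0$ in $C^1(\overline\Omega)$ as $t\to0$. Thus
\begin{equation}\label{Uab}
LU=c\,G(u)-(B_1-B_2)(u),\qquad \p_\nu U=\int_0^t(\Phi_1-\Phi_2)\,dt' .
\end{equation}

In case (C) we keep this $U$ and set $\gamma=G$, $\iota=1$. In case (S) we set $U=w$, $\gamma=f_1-f_2$, $\iota=0$. In both cases $\gamma(0)=0$ and
\begin{equation}\label{U}
LU=c\,\gamma(u)+qU\ \text{ in }Q,\qquad U_t=\iota\gamma(\varphi)\ \text{ on }\Sigma,\qquad U(0,\cdot)=0 .
\end{equation}
The function $\Psi=\p_t\p_\nu U$ equals $\Phi_1-\Phi_2$ in case (C) and $\p_t(\Phi_1-\Phi_2)$ in case (S). Put
$$m(t)=\max_{[0,M(t)]}|\gamma| .$$
By Lemma \ref{range}, $|\gamma(u)|\leq m(t)$. The maximum principle then gives
\begin{equation}\label{sup}
|U(t,x)|\leq C\int_0^tm(t')\,dt' .
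\end{equation}

\subsection{A Volterra inequality}

\begin{prop}\label{volt}
Let $0<s\leq M(T)$ satisfy $|\gamma(s)|=m(t_s)$, and take $(t_s,x_s)$ as base point. Let $\Lambda\geq1$ be such that $2\Lambda^{-2}\leq t_s\leq\Lambda$ and $|\nabla u|\geq1/\Lambda$ on $Q_{1/\Lambda}$. In case \emph{(S)}, assume also that $\varphi_t(t_s,x_s)\geq1/\Lambda$. Suppose that $\Lambda$ bounds $1/c$, the $C^3$ norms of $u,c,q$ on $Q_{1/\Lambda}$, the $C^2$ character of $\p\Omega$, the Lipschitz constant of $M$ on $[0,t_s]$, and the constant in \eqref{sup}. Then
\begin{equation}\label{V}
m(t_s)\leq C\Big(|\Psi(t_s,x_s)|+\norm{m}_{L^2(0,t_s)}\Big),
\end{equation}
where $C$ depends only on $n$ and $\Lambda$.
\end{prop}

\begin{proof}
Write $m_*=m(t_s)$ and $I=\norm{m}_{L^2(0,t_s)}$. On $Q_{1/\Lambda}$ define
$$\rho=\frac{c\,u_t}{|\nabla u|^2},\qquad P(\sigma)=\int_s^\sigma\gamma,\qquad y=U_t+\rho P(u).$$
We have
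\begin{align*}
LU_t&=c\,u_t\gamma'(u)+c_t\gamma(u)+(q-c_t)U_t+q_tU,\\
L(\rho P(u))&=-c\,u_t\gamma'(u)+\gamma(u)\big(\rho Lu-2\nabla\rho\cdot\nabla u\big)+P(u)L\rho .
\end{align*}
The terms containing $\gamma'$ cancel in the sum. Also
$$|P(u)|\leq\int_0^s|\gamma|\leq\int_0^{t_s}m\,M'\,dt\leq CI\leq Cm_* .$$
Hence $|Ly|\leq C(m_*+|y|)$. By \eqref{quad}, $|y|\leq\iota m_*+Cm_*\omega$ on $S_{1/\Lambda}$.

At the base point, $|y|=\iota m_*$ and $\nabla u=(\p_\nu u)\nu$. Therefore, at this point,
\begin{equation}\label{trace}
\p_\nu y=\Psi+\frac{c\,\varphi_t}{\p_\nu u}\,\gamma(s).
\end{equation}
For small $r$, Lemma \ref{weak} together with \eqref{U} and \eqref{sup} gives $[U_t]_r\leq C_rI$. So $[y]_r\leq C_rI$.

Now apply Lemma \ref{bdry} with $\mu=\iota m_*$ and $F=Cm_*$. If $\iota=1$, its first assertion and \eqref{trace} give
$$m_*\leq Cr|\Psi(t_s,x_s)|+Crm_*+C_rI .$$
If $\iota=0$, its second assertion, \eqref{trace} and the lower bound for $\varphi_t$ give
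$$m_*\leq C|\Psi(t_s,x_s)|+Crm_*+C_rI .$$
In both cases we fix $r$ so small that $Cr\leq1/2$.
\end{proof}

\textbf{Proof of Theorem \ref{t2}.}
The records with $t\geq t_\delta$ form a compact set, on which $\p_\nu u>0$. Hence one value of $\Lambda$ serves for all $s\geq\delta$. By parabolic regularity, it depends on the first law only in the stated way.

Given $t$, choose $s\in[0,M(t)]$ with $|\gamma(s)|=m(t)$. Either $s\leq\delta$, or \eqref{V} applies, with $t_s\leq t$ and $m(t_s)=m(t)$. In both cases
$$m(t)^2\leq C\Big(\max_{[0,\delta]}|\gamma|^2+\sup_{\Sigma_\delta}|\Psi|^2+\int_0^tm^2\,dt'\Big).$$
Gronwall's lemma concludes the proof.\qed

\subsection{Near the initial temperature}

\begin{prop}\label{start}
Under the hypotheses of Theorem \ref{t1}, $\gamma=0$ on $[0,\delta]$ for some $\delta>0$.
\end{prop}

\begin{proof}
\emph{Step 1: rescaling.} Write $\varphi=t^k\chi(t,x)$ with $\chi$ smooth, and let $\chi_0=\max\chi(0,\cdot)>0$. Then $M(t)\sim\chi_0t^k$ and $M'(t)\leq Ct^{k-1}$. Consequently $t_s\to0$, $s\sim\chi_0t_s^k$ and $\chi(0,x_s)\to\chi_0$ as $s\to0$. Comparison with $Ct^ke^{Ct}$ shows that $0\leq u_j\leq Ct^k$.

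Let $O_s$ be an orthogonal map sending $e_n$ to $-\nu(x_s)$. For $0\leq t\leq1$ put
$$\hat u_j(t,x)=s^{-1}u_j\big(t_st,\,x_s+\sqrt{t_s}\,O_sx\big),\qquad \hat U(t,x)=t_s^{-1}U\big(t_st,\,x_s+\sqrt{t_s}\,O_sx\big).$$
As $s\to0$, the rescaled domains converge smoothly to $\{x_n>0\}$ and the rescaled inputs converge smoothly to $t^k$, both locally. Moreover $0\leq\hat u_j\leq Ct^k$. The Krylov--Safonov and Schauder estimates, applied to $s^{-1}A_j(s\hat u_j)$, bound all derivatives of $\hat u_j$ locally in $t>0$, up to the boundary and uniformly in $s$. By uniqueness for the limit problem, $\hat u=\hat u_2$ converges with all its derivatives to the bounded solution $\mathcal U(t,x_n)$ of
$$b_2(0)\,\mathcal U_t=a_2(0)\,\p_{x_n}^2\mathcal U,\qquad \mathcal U(t,0)=t^k,\qquad \mathcal U(0,\cdot)=0 .$$
We have $0<\mathcal U<t^k$ for $t,x_n>0$. Also $\p_{x_n}\mathcal U(1,0)<0$ and $\mathcal U_t(1,0)=k$.

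The function $\hat U$ satisfies \eqref{U} and \eqref{sup}, with $u,q,\gamma,M,m$ replaced by $\hat u$, $t_sq$, $\gamma(s\,\cdot)$, $s^{-1}M(t_s\cdot)$, $m(t_s\cdot)$. The coefficients $c$ and $q$ are smooth functions of $(s\hat u_1,s\hat u_2)$. Thus, for small $s$, the proof of Proposition \ref{volt} applies to the rescaled problem at the base point $(1,0)$, with $\Lambda$ independent of $s$. Finally, $\p_\nu U=0$ on $(0,T]\times\Gamma$, so $\p_\nu\hat U(t,0)=0$.

\emph{Step 2: $\gamma$ is flat at $0$.} Suppose that $\gamma(\sigma)=\gamma_0\sigma^j+O(\sigma^{j+1})$ with $\gamma_0\neq0$ and $j\geq1$. By \eqref{sup}, $|s^{-j}\hat U|\leq Ct^{kj+1}$. By the Schauder estimates, a subsequence of $s^{-j}\hat U$ converges, smoothly and locally in $t>0$, to a bounded function $W$ on the half-space. It satisfies $W(0,\cdot)=0$ and $\p_\nu W(1,0)=0$. With $c_0=b_1(0)/a_1(0)$, the function
$$Z=\frac{W}{\gamma_0}-\iota\,\frac{t^{kj+1}}{kj+1}$$
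has zero initial and boundary values and solves
$$c_0Z_t-\Delta Z=c_0\big(\mathcal U^j-\iota t^{kj}\big).$$
The right-hand side is positive if $\iota=0$ and negative if $\iota=1$. Hopf's lemma gives $\p_\nu Z(1,0)\neq0$, a contradiction.

\emph{Step 3: a flat $\gamma$ vanishes near $0$.} Let $t$ be small and $m(t)>0$. Choose $s\in(0,M(t)]$ with $|\gamma(s)|=m(t)$. The rescaled form of \eqref{V} gives
$$m(t)^2\leq\frac{C_0}{t_s}\int_0^{t_s}m^2\,dt'\leq\frac{C_0}{t}\int_0^tm^2\,dt',$$
where the last inequality holds because $m$ is nondecreasing. So $t^{-C_0}\int_0^tm^2\,dt'$ is nonincreasing on some interval $(0,t_1]$. By Step 2 it tends to $0$ as $t\to0$. Hence $m(t_1)=0$, and we take $\delta=M(t_1)>0$.
\end{proof}

\subsection{Continuation in the temperature variable}
In case (S), Proposition \ref{volt} degenerates at records where $\varphi_t=0$. We avoid this by working with primitives of the unknown. The same argument will serve for two coefficients.

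Let the second law satisfy \eqref{R}. Assume that $b_1=b_2$ or $f_1=f_2$. Assume also that $a_1=a_2$ or $\varphi=h(t)$. Suppose that the two laws agree on $[0,\lambda]$, where $0<\lambda<M(T)$, and let $t_0$ be the last time at which $M=\lambda$. Put
$$\begin{cases}K(s)=\int_0^s(f_1-f_2),\quad R=1&\text{if }b_1=b_2,\\[2pt] K=B_1-B_2,\quad R=-u_t&\text{otherwise.}\end{cases}$$
If $a_1=a_2$, put $\theta=0$. Otherwise $c$ equals $c_*(t)=(b_1/a_1)(h(t))$ on $\Sigma$, and we let $\theta(t,\xi)$ be the bounded solution of
$$c_*(t)\,\theta_t=\theta_{\xi\xi}\ \text{ for }\xi>0,\qquad \theta(t,0)=G(h(t)),\qquad \theta=0\ \text{ for }t\leq t_0 .$$
For $\tau>0$ set
$$s_\tau=M(t_0+\tau),\qquad E_\tau=\max_{t\leq t_0+\tau}|\theta_\xi(t,0)|+\max_{[0,s_\tau]}|K| .$$

\begin{prop}\label{cont}
For small $\tau$ we have $|G|\leq C\sqrt\tau E_\tau$ on $[0,s_\tau]$. Moreover, at every record $(t,x)$ such that $t_0\leq t\leq t_0+\tau$ and $\Phi_1(t,x)=\Phi_2(t,x)$,
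\begin{equation}\label{two}
\Big|\theta_\xi(t,0)+\frac{R(t,x)}{\p_\nu u(t,x)}\,K(M(t))\Big|\leq C\sqrt\tau E_\tau .
\end{equation}
The constant $C$ does not depend on $\tau$.
\end{prop}

\begin{proof}
We work on $[t_0/2,t_0+\tau]\times\overline\Omega$. Up to time $t_0$, the function $u$ takes its values in $[0,\lambda]$, so it solves \eqref{eq} for both laws. Hence $w=0$ for $t\leq t_0$.

After a change of time, $\theta$ solves the heat equation. The maximum principle and the interior gradient estimate for $\theta_\xi$ give the first two bounds below. The representation of $\theta$ by its Neumann data gives the third:
$$|\theta_\xi|\leq E_\tau,\qquad \xi|\theta_{\xi\xi}|\leq CE_\tau,\qquad |\theta|\leq C\sqrt\tau E_\tau .$$
The bound for $G$ follows. If $\theta\neq0$, the function $\Theta=\theta(t,d(x))$ satisfies
$$L\Theta=\big(c/c_*-|\nabla d|^2\big)\theta_{\xi\xi}-(\Delta d)\,\theta_\xi .$$
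The first coefficient vanishes on $\Sigma$, so it is $O(d)$. In all cases $|L\Theta|\leq CE_\tau$.

By Lemma \ref{range}, the points $(t_0,x)$ at which $u\geq\lambda$ are records, and $\nabla u\neq0$ there. By compactness there is a smooth function $\rho$, independent of small $\tau$, such that $\rho|\nabla u|^2=1$ wherever $u\geq\lambda$ and $t_0\leq t\leq t_0+\tau$. For $s\in[0,s_\tau]$ put
$$\Xi_s=\rho\Big(c\,u_t\int_s^uG+R\int_s^uK\Big),\qquad y_s=w-\Theta+\Xi_s .$$
The functions $G$ and $K$ vanish on $[0,\lambda]$, and $s_\tau\leq\lambda+C\tau$. Hence $|\Xi_s|\leq C\tau E_\tau$. As in the proof of Proposition \ref{volt},
$$L\Xi_s=-c\,u_tG'(u)-RK'(u)+O(E_\tau).$$
Adding \eqref{w}, we find
$$|Ly_s|\leq C(E_\tau+|y_s|),\qquad y_s=\Xi_s\ \text{ on }\Sigma .$$
For $s=0$ the function $y_s$ vanishes when $t\leq t_0$. The maximum principle gives $|y_0|\leq C\tau E_\tau$. Therefore $|y_s|\leq C\tau E_\tau$ for every $s\in[0,s_\tau]$.

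Now take the given record as base point, $s=M(t)$ and $r=\sqrt\tau$. By \eqref{quad}, $|y_s|\leq CE_\tau\omega$ on $S_r$. Lemma \ref{bdry} with $\mu=0$ gives $|\p_\nu y_s(t,x)|\leq C\sqrt\tau E_\tau$. On the other hand, $\p_\nu w(t,x)=0$, so
$$\p_\nu y_s(t,x)=\theta_\xi(t,0)+\frac{c\,\varphi_t\,G(s)+R\,K(s)}{\p_\nu u}.$$
Together with the bound for $G$, this proves \eqref{two}.
\end{proof}

\textbf{Proof of Theorem \ref{t1}.}
By Proposition \ref{start}, $\gamma=0$ on some interval $[0,\delta]$. In case (C), Theorem \ref{t2} completes the proof.

In case (S), let $[0,\lambda]$ be the largest interval in $[0,M(T)]$ starting at $0$ on which $f_1=f_2$. Suppose that $\lambda<M(T)$. Apply \eqref{two}, with $\theta=0$ and $R=1$, at the records $(t_s,x_s)$ for $\lambda<s\leq s_\tau$. We obtain $E_\tau\leq C\sqrt\tau E_\tau$. So $K=0$ on $[0,s_\tau]$ for small $\tau$. Since $s_\tau>\lambda$, this contradicts the choice of $\lambda$.\qed

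\section{Proof of Theorem \ref{t3}}

Let $[0,\lambda]$ be the largest interval in $[0,h(T)]$ starting at $0$ on which the laws agree. Then $\lambda>0$. Suppose that $\lambda<h(T)$, and use the notation of Proposition \ref{cont}. Every point of $\Sigma$ is a record. On $\Sigma$, the factor $R$ equals $1$ or $-h'(t)$. So it is independent of $x$ and bounded away from $0$ near $t_0$.

By Lemma \ref{planes} there are points $x',x''\in\p\Omega$ with $\p_\nu u(t_0,x')\neq\p_\nu u(t_0,x'')$. Hence
$$\Big|\frac1{\p_\nu u(t,x')}-\frac1{\p_\nu u(t,x'')}\Big|$$
has a positive lower bound for $t$ near $t_0$. Subtracting the estimates \eqref{two} at $x'$ and $x''$, we get
$$|K(h(t))|\leq C\sqrt\tau E_\tau,\qquad t_0\leq t\leq t_0+\tau .$$
Then \eqref{two} gives the same bound for $|\theta_\xi(t,0)|$. Thus $E_\tau\leq C\sqrt\tau E_\tau$, and $E_\tau=0$ for small $\tau$. It follows that $K=G=0$ on $[0,s_\tau]$. This contradicts the choice of $\lambda$.\qed

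\subsection{Application to the conductivity and the heat capacity}
The construction of Section \ref{obs} gives nonuniqueness in a ball, and it does not change the coefficients near $0$. The other half of Corollary \ref{c1} follows from Theorem \ref{t3} and the next lemma.

\begin{lem}\label{taylor}
Let $n\geq2$ and $f_1=f_2=0$, and let $\varphi=h(t)$ satisfy \eqref{N}. If $\Phi_1=\Phi_2$ on $\Sigma$, then $a_1-a_2$ and $b_1-b_2$ are flat at $0$.
\end{lem}

\begin{proof}
Suppose not. Then for some $j\geq1$ and $(g,\ell)\neq(0,0)$,
$$G(s)=gs^j+O(s^{j+1}),\qquad (B_1-B_2)(s)=\ell s^j+O(s^{j+1}).$$
Write $h(t)=h_0t^k+O(t^{k+1})$ with $h_0>0$. Put $c_0=b_1(0)/a_1(0)$, $\sigma=c_0g-\ell$ and $\kappa=-\Delta d$. Recall that $0\leq u_1,u_2\leq Ct^k$, so $c=c_0+O(t^k)$.

Let $\mathcal S_p$ be the set of functions $t^pY(\xi/\sqrt t)$, where $Y$ is smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives. For $W\in\mathcal S_p$ put $\mathcal TW=(1+\kappa d/2)W(t,d)$. Near the boundary $|\nabla d|=1$, and the two terms $\pm\kappa W_\xi$ in $\Delta\mathcal TW$ cancel. Away from the boundary all terms are $O(t^\infty)$. Hence
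\begin{equation}\label{T}
\Delta\mathcal TW=\mathcal TW_{\xi\xi}+O(t^p).
\end{equation}

Let $V\in\mathcal S_k$ solve $b_2(0)V_t=a_2(0)V_{\xi\xi}$ with $V(t,0)=h_0t^k$. Then $V>0$. By \eqref{T}, the operator $(b_2/a_2)(u)\p_t-\Delta$ maps $A_2(u)-a_2(0)\mathcal TV$ to $O(t^k)$. The boundary values of this function are $O(t^{k+1})$. The maximum principle gives $u=\mathcal TV+O(t^{k+1})$. With $p=kj+1$, the function $U$ of \eqref{Uab} therefore satisfies
$$LU=\sigma\Big(1+\frac{j\kappa d}2\Big)V^j+O(t^p),\qquad U|_\Sigma=\frac{gh_0^j}{p}\,t^p+O(t^{p+1}).$$

Let $W^0\in\mathcal S_p$ and $W^1\in\mathcal S_{p+1/2}$ be the solutions, with zero initial data, of
\begin{align*}
c_0W^0_t-W^0_{\xi\xi}&=\sigma V^j,& W^0(t,0)&=gh_0^j\,t^p/p,\\
c_0W^1_t-W^1_{\xi\xi}&=\sigma\,\frac{j-1}2\,\xi V^j,& W^1(t,0)&=0 .
\end{align*}
Put $Z=U-\mathcal TW^0-\kappa W^1(t,d)$. By \eqref{T}, $LZ=O(t^p)$. The boundary value of $Z$ depends only on $t$, is $O(t^{p+1})$, and has derivative $O(t^p)$. Hence $Z=O(t^{p+1})$. Apply Lemma \ref{bdry} to $Z-Z(t_*,x_*)$ with $\mu=0$ and $r=\sqrt{t_*}/2$. This gives $\p_\nu Z=O(t^{p+1/2})$. Since $\p_\nu U=0$, we obtain
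$$W^0_\xi(t,0)+\kappa(x)\Big(\tfrac12W^0(t,0)+W^1_\xi(t,0)\Big)=O(t^{p+1/2}),\qquad x\in\p\Omega .$$
The first term is a multiple of $t^{p-1/2}$, and the bracket is a multiple of $t^p$. The mean curvature of $\p\Omega$ is not identically zero, so $\kappa(x)\neq0$ for some $x\in\p\Omega$. Consequently
$$W^0_\xi(t,0)=0,\qquad \tfrac12W^0(t,0)+W^1_\xi(t,0)=0 .$$
Thus $W^0$ solves a Neumann problem with source $\sigma V^j$. If $\sigma=0$, then $W^0=0$, so $g=\ell=0$, which is excluded. If $\sigma>0$, then $W^0(t,0)>0$ and $W^1\geq0$. So $W^1_\xi(t,0)\geq0$, which contradicts the second identity. The case $\sigma<0$ is symmetric.
\end{proof}

\appendix
\section{Auxiliary results}

In the first two lemmas $L=c\,\p_t-\Delta$ with $\Lambda^{-1}\leq c\leq\Lambda$. Constants depend only on $n$, $\Lambda$ and the $C^2$ character of $\p\Omega$. We use the notation of Section 2, with $r$ so small that $d$ is the distance to the boundary in $Q_r$.

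We need the local maximum principle of Krylov and Safonov \cite[Chapter VII]{Li}. It states the following. Let $z\geq0$ be of class $C^{1,2}$ and satisfy $Lz\leq3\Lambda z$ in $D=(t-\varrho^2,t]\times B(x,\varrho)$, where $\varrho\leq1$. Then, for every $p>0$,
$$z(t,x)\leq C_p\Big(\varrho^{-n-2}\int_Dz^p\Big)^{1/p}.$$

Suppose now that $z$ is smooth on $\overline{Q_r}$ and that $Lz\leq\Lambda z$ wherever $z>0$. Then $Lz_+^3\leq3\Lambda z_+^3$. If $z\leq0$ on $S_r$, the extension of $z_+^3$ by zero across $S_r$ is of class $C^{1,2}$. Taking $p=1/9$, we get
\begin{equation}\label{lmp}
z\leq C[z_+]_r\quad\text{in }Q_{r/2}.
\end{equation}
Without the condition on $S_r$, the same bound holds in $Q_{r/2}\cap\{d\geq r/8\}$.

\begin{lem}\label{bdry}
There are $r_0,C>0$ with the following property. Let $r\leq r_0$ and $F,\mu\geq0$. Let $y$ be smooth on $\overline{Q_r}$, with
$$|Ly|\leq F+\Lambda|y|\ \text{ in }Q_r,\qquad |y|\leq\mu+F\omega\ \text{ on }S_r,\qquad |y(t_*,x_*)|=\mu .$$
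Then
$$\mu\leq C\big(r|\p_\nu y(t_*,x_*)|+r^2F+[y]_r\big).$$
If $\mu=0$, then moreover
$$r|\p_\nu y(t_*,x_*)|\leq C\big(r^2F+[y]_r\big).$$
\end{lem}

\begin{proof}
Replacing $y$ by $-y$ if necessary, it suffices to prove that
\begin{equation}\label{oneside}
r\,\p_\nu y(t_*,x_*)\geq\mu/C-C\big(r^2F+[y]_r\big)\qquad\text{when }y(t_*,x_*)=\mu .
\end{equation}
Put $l(t)=(\mu+2r^2F)\exp\big(\Lambda(\Lambda+r^{-2})(t-t_*+r^2)\big)$. Then $cl'\geq\Lambda l+F$, and $l\geq|y|$ on $S_r$. So \eqref{lmp} applies to $\pm y-l$. It gives $|y|\leq C(\mu+r^2F+[y]_r)$ in $Q_{r/2}$. Hence
$$|Ly|\leq F_1:=C(F+\mu+[y]_r)\quad\text{in }Q_{r/2},$$
and we may suppose that $F_1\geq F$.

Let $\beta=\omega+(\Lambda+2n+1)(2rd-d^2)$. For small $r$ we have $L\beta\geq1$, $\beta\geq\omega$ and $\beta\geq rd$ in $Q_r$. The function $z=y-F_1\beta$ satisfies $Lz\leq0$ in $Q_{r/2}$ and $z\leq\mu$ on $S_{r/2}$. Apply \eqref{lmp} and its interior version at scale $r/2$. With $\eta=C[y]_r$ we get
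$$z\leq\mu+\eta\ \text{ in }Q_{r/4},\qquad z\leq\eta\ \text{ in }Q_{r/4}\cap\{d\geq r/16\}.$$

Let $\zeta=d/r-\omega/r^2$. In $Q_{r/4}$ we have $|\nabla\zeta|\geq1/(2r)$ and $L\zeta\leq C/r^2$. So $\psi=e^{\sigma\zeta}-1$ satisfies $L\psi\leq0$ for a large constant $\sigma$. Therefore
$$\bar z=\mu(1-e^{-\sigma}\psi)+16\eta\beta/r^2$$
is a supersolution in $D=Q_{r/4}\cap\{d<r/16\}$. We compare it with $z$ on the parabolic boundary of $D$.
\begin{itemize}
\item Where $d=0$, we have $\psi\leq0$, so $\bar z\geq\mu\geq z$.
\item Where $d=r/16$, we have $\psi\leq e^\sigma$ and $\beta\geq r^2/16$, so $\bar z\geq\eta\geq z$.
\item Elsewhere $\omega\geq r^2/16$ and $\psi\leq0$, so $\bar z\geq\mu+\eta\geq z$.
\end{itemize}
Thus $z\leq\bar z$ in $D$, with equality at the base point. So $\p_\nu z\geq\p_\nu\bar z$ there, which gives
$$r\,\p_\nu y(t_*,x_*)\geq\sigma e^{-\sigma}\mu-Cr^2F_1-C\eta .$$
For small $r_0$ the term $Cr^2\mu$ contained in $Cr^2F_1$ is absorbed. This proves \eqref{oneside}.
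\end{proof}

\begin{lem}\label{weak}
If $U$ is smooth on $\overline{Q_{2r}}$, then $[U_t]_r\leq C_r\big(\norm{U}_{L^2(Q_{2r})}+\norm{LU}_{L^2(Q_{2r})}\big)$.
\end{lem}

\begin{proof}
Choose a Lipschitz function $0\leq\zeta\leq1$ which vanishes on the parabolic boundary of $Q_{2r}$ and equals $d$ on $Q_r$. Put $F=LU$. Multiply this equation by $\zeta^2U$, and then by $\zeta^4U_t$. Integration by parts gives
\begin{align*}
\int\zeta^2|\nabla U|^2&\leq C_r\int\big(U^2+F^2+\zeta^2|U||U_t|\big),\\
\int\zeta^4U_t^2&\leq C_r\int\big(F^2+\zeta^2|\nabla U|^2\big).
\end{align*}
By Young's inequality, $\int\zeta^4U_t^2\leq C_r\int(U^2+F^2)$. Finally,
$$\int_{Q_r}|U_t|^{1/3}\leq\Big(\int_{Q_r}d^4U_t^2\Big)^{1/6}\Big(\int_{Q_r}d^{-4/5}\Big)^{5/6},$$
and the last integral is finite.
\end{proof}

The last lemma adapts \cite{Se,AG}. We give the proof because we need the conclusion at each fixed time.

\begin{lem}\label{planes}
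Let $n\geq2$ and suppose that $\Omega$ is not a ball. Let $\varphi=h(t)$ with $h'>0$ on $(0,T]$, and assume \eqref{R}. Then, for every $t_*\in(0,T]$, the function $\Phi(t_*,\cdot)$ is not constant on $\p\Omega$.
\end{lem}

\begin{proof}
For a given direction, move a hyperplane perpendicular to it up to Serrin's critical position \cite{Se}. Denote reflection in this hyperplane by $x\mapsto\bar x$. The reflection of the cap cut off from $\Omega$ lies in $\Omega$. Moreover there is a point $x_*\in\p\Omega$ at which one of the following holds:
\begin{itemize}
\item[(i)] $x_*$ is not on the hyperplane, and the reflected cap is internally tangent to $\p\Omega$ at $x_*$;
\item[(ii)] $x_*$ is on the hyperplane, and the hyperplane is orthogonal to $\p\Omega$ at $x_*$.
\end{itemize}
Let $D$ be the component of the reflected cap adjacent to $x_*$. If the curved part of $\p D$ lies in $\p\Omega$, then $\Omega$ is symmetric and convex in the given direction. If this happens for all directions, then $\Omega$ is a ball. We choose a direction for which it does not happen.

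Put $v=A(u)$ and $z(t,x)=v(t,\bar x)-v(t,x)$ for $x\in D$. By Lemma \ref{range}, $z\geq0$ on $\p D$, and $z>0$ at the points of the curved part of $\p D$ which lie in $\Omega$. By comparison, $z\geq0$ in $D$. For $t>0$, the function $z$ solves a linear equation $\tilde cz_t-\Delta z=\tilde qz$ with smooth coefficients and $\tilde c>0$. Hence $z>0$ in $D$ for all $t>0$.

In case (i), Hopf's lemma gives $\p_\nu z(t_*,x_*)<0$. This means that $\Phi(t_*,\bar x_*)<\Phi(t_*,x_*)$.

In case (ii), choose coordinates in which the hyperplane is $\{x_1=0\}$ and $D\subset\{x_1>0\}$. Let $\nu=\nu(x_*)$ and $p=x_*-\varrho\nu$. Take $\varrho$ so small that $\varrho^2<t_*$ and $\overline{B(p,\varrho)}\setminus\{x_*\}\subset\Omega$. Put
$$\zeta=\varrho^2-|x-p|^2-(t_*-t),\qquad \psi=x_1(e^{\sigma\zeta}-1),$$
$$\mathcal D=\{\zeta>0,\ x_1>0,\ |x-x_*|<\varrho/2,\ t\leq t_*\}.$$
Since $p_1=0$,
$$\tilde c\psi_t-\Delta\psi=x_1e^{\sigma\zeta}\big((\tilde c+2n+4)\sigma-4\sigma^2|x-p|^2\big).$$
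In $\mathcal D$ we have $|x-p|\geq\varrho/2$, so $\tilde c\psi_t-\Delta\psi\leq\tilde q\psi$ for large $\sigma$.

On the part of $\p\mathcal D$ where $|x-x_*|=\varrho/2$, we have $z\geq\varepsilon x_1$ for some $\varepsilon>0$. This follows from the positivity of $z$ and from Hopf's lemma on the hyperplane. On the rest of the parabolic boundary, $\psi=0$. Hence $z\geq\varepsilon'\psi$ in $\mathcal D$ for some $\varepsilon'>0$. In particular,
$$z\big(t_*,x_*+r(e_1-\nu)\big)\geq\varepsilon''r^2$$
for some $\varepsilon''>0$ and all small $r>0$.

Since $v(t_*,\cdot)$ is constant on $\p\Omega$, its gradient at $x_*$ is normal. By Taylor's formula, the left-hand side equals $2r^2\,\nabla^2v(t_*,x_*)(e_1,\nu)+o(r^2)$. For the same reason, $\nabla^2v(t_*,x_*)(e_1,\nu)$ is the derivative of $\Phi(t_*,\cdot)$ at $x_*$ in the tangential direction $e_1$. This derivative is therefore positive.
\end{proof}

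\begin{thebibliography}{99}

\bibitem{AG} G. Alessandrini and N. Garofalo, \emph{Symmetry for degenerate parabolic equations}, Arch. Rational Mech. Anal. \textbf{108} (1989), 161--174.

\bibitem{BV} E. Beretta and M. Vogelius, \emph{An inverse problem originating from magnetohydrodynamics}, Arch. Rational Mech. Anal. \textbf{115} (1991), 137--152.

\bibitem{Ca} J. R. Cannon, \emph{Determination of the unknown coefficient $k(u)$ in the equation $\nabla\cdot k(u)\nabla u=0$ from overspecified boundary data}, J. Math. Anal. Appl. \textbf{18} (1967), 112--114.

\bibitem{CD} J. R. Cannon and P. DuChateau, \emph{An inverse problem for a nonlinear diffusion equation}, SIAM J. Appl. Math. \textbf{39} (1980), 272--289.

\bibitem{CJKZ} S. Cen, B. Jin, Y. Kian and Z. Zhou, \emph{Reconstruction and well-posedness of an inverse coefficient problem for a diffusion equation}, arXiv:2611.06112.

\bibitem{CLL} D.-H. Chen, H. Liu and K. Liu, \emph{Derivative-free recovery of a nonlinearity in a free-boundary DCIS model}, arXiv:2608.24090.

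\bibitem{COY} M. Choulli, E. M. Ouhabaz and M. Yamamoto, \emph{Stable determination of a semilinear term in a parabolic equation}, Commun. Pure Appl. Anal. \textbf{5} (2006), 447--462.

\bibitem{Du1} P. DuChateau, \emph{Monotonicity and uniqueness results in identifying an unknown coefficient in a nonlinear diffusion equation}, SIAM J. Appl. Math. \textbf{41} (1981), 310--323.

\bibitem{Du2} P. DuChateau, \emph{An inverse problem for the hydraulic properties of porous media}, SIAM J. Math. Anal. \textbf{28} (1997), 611--632.

\bibitem{DR} P. DuChateau and W. Rundell, \emph{Unicity in an inverse problem for an unknown reaction term in a reaction-diffusion equation}, J. Differential Equations \textbf{59} (1985), 155--164.

\bibitem{EEK} H. Egger, H. W. Engl and M. V. Klibanov, \emph{Global uniqueness and H\"older stability for recovering a nonlinear source term in a parabolic equation}, Inverse Problems \textbf{21} (2005), 271--290.

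\bibitem{EPS1} H. Egger, J.-F. Pietschmann and M. Schlottbom, \emph{Identification of nonlinear heat conduction laws}, J. Inverse Ill-Posed Probl. \textbf{23} (2015), 429--437.

\bibitem{EPS2} H. Egger, J.-F. Pietschmann and M. Schlottbom, \emph{On the uniqueness of nonlinear diffusion coefficients in the presence of lower order terms}, Inverse Problems \textbf{33} (2017), 115005.

\bibitem{Is} V. Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{124} (1993), 1--12.

\bibitem{KR} B. Kaltenbacher and W. Rundell, \emph{On the identification of a nonlinear term in a reaction--diffusion equation}, Inverse Problems \textbf{35} (2019), 115007.

\bibitem{KU} Y. Kian and G. Uhlmann, \emph{Recovery of nonlinear terms for reaction diffusion equations from boundary measurements}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{KY} Y. Kian and M. Yamamoto, \emph{Reconstruction and stable recovery of source terms and coefficients appearing in diffusion equations}, Inverse Problems \textbf{35} (2019), 115006.

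\bibitem{Kl} M. V. Klibanov, \emph{Global uniqueness of a multidimensional inverse problem for a nonlinear parabolic equation by a Carleman estimate}, Inverse Problems \textbf{20} (2004), 1003--1032.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem{Li} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Mu1} N. V. Muzylev, \emph{Uniqueness theorems for some converse problems of heat conduction}, USSR Comput. Math. Math. Phys. \textbf{20} (1980).

\bibitem{Mu2} N. V. Muzylev, \emph{On the uniqueness of the simultaneous determination of the coefficients of thermal conductivity and volume heat capacity}, USSR Comput. Math. Math. Phys. \textbf{23} (1983).

\bibitem{PR} M. Pilant and W. Rundell, \emph{An inverse problem for a nonlinear parabolic equation}, Comm. Partial Differential Equations \textbf{11} (1986), 445--457.

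\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\end{thebibliography}

\end{document}
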